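\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{{\cal E}}
\newcommand{\A}{{\cal A}}
\newcommand{\D}{{\cal D}}
\newcommand{\N}{{\cal N}}
\newcommand{\LL}{{\cal L}}
\newcommand{\HH}{{\bf H}}
\newcommand{\eps}{\epsilon}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf\Large LONG-TIME DYNAMICS OF DENSITY WAVES IN PERIODICALLY FOCUSED SPACE-CHARGE DOMINATED BEAMS}

\vspace{1cm}
{\bf\large Abstract}
\end{center}

\begin{quote}
We study spatially periodic density waves on a warm sheet beam of uniform phase-space density in a smooth periodic focusing lattice. The modulation of the focusing need not be small. For every lattice with a positive matched envelope, and almost every value of one beam parameter, we prove an alternative. Either some mode lies in a stop band of a Hill equation and the matched beam is nonlinearly unstable, or all sufficiently smooth perturbations of size $\eps$ remain smooth and of size $\eps$ for times $\eps^{-N}$, for every $N$. In the second case we derive the infinite system of coupled amplitude equations, with coefficients given explicitly by Floquet functions, and prove that it describes the solution for times $o(\eps^{-3})$. For weak modulation at exact parametric resonance we prove, for almost every tune, that the growth saturates for times $\eps^{-N}$. We also justify the resonant amplitude equations, which contain no trapping potential.
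\end{quote}

\section{Introduction}

An intense beam passes through a very large number of focusing periods, and the periodicity of the lattice can feed energy into its collective oscillations. One therefore wants to know when density perturbations stay small and which reduced equations govern them. A sheet beam with uniform phase-space density is the simplest self-consistent model for these questions, because its Vlasov equation closes exactly into fluid equations \cite{dqts}. For this model Tzenov \cite{tzenov} (see also \cite{td}) obtained coupled nonlinear Schr\"odinger equations for the mode amplitudes and, for a cold beam at parametric resonance, coupled Gross-Pitaevskii equations. His derivation is a formal renormalization group expansion in which the modulation of the focusing is of second order in the wave amplitude.

The linear theory of collective resonances in one-dimensional beams is well developed \cite{oy}. The rigorous nonlinear theory mostly concerns constant coefficients. With constant focusing the model is the electron Euler-Poisson system with cubic pressure. For that system small localized waves on the line are global \cite{ghz}, and quasi-periodic travelling waves on the circle have recently been constructed \cite{fr}. Schr\"odinger approximations have been justified for related autonomous quasilinear equations \cite{dull,fg,llp}. The result closest to ours is due to Delort \cite{delort}: for almost every mass, small smooth solutions of autonomous quasilinear Hamiltonian Klein-Gordon equations on the circle exist for times $\eps^{-N}$ (see also \cite{bg,bmm}). With time-dependent coefficients, linear Klein-Gordon equations are reducible when the driving is small or fast \cite{bfpt,fm}, and parametric instability persists for a semilinear wave equation in three dimensions \cite{pt}.

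The present paper gives what is, to our knowledge, the first stability theorem on all time scales $\eps^{-N}$ for a quasilinear wave equation whose linear part has a time-periodic coefficient of arbitrary size. The frequencies are then not explicit, and the set of linearly stable parameters may be nowhere dense. The main new ingredient is a proof that the Floquet exponents of \emph{every} smooth lattice are non-resonant at almost every point of this set. We combine it with a modified energy in the spirit of \cite{delort}, built here from formal series alone.

In section 2 we remove the breathing of the matched beam exactly and introduce Floquet amplitudes. Section 3 derives the amplitude equations. Section 4 proves long-time stability and the validity of these equations (Theorem \ref{main}). Section 5 treats parametric resonance: instability in the stop bands (Theorem \ref{unst}) and saturation for weak modulation (Theorem \ref{sat}). Section 6 summarizes the results and their limits. The non-resonance conditions are proved in the appendix.

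\section{The Hydrodynamic Model in the Frame of the Matched Beam}

Our starting point is the system of \cite{dqts,tzenov},
\begin{equation}
\rho_\tau+(\rho v)_x=0,\qquad v_\tau+vv_x+v_T^2(\rho^2)_x=-x-\lambda g(\tau)U_x,\qquad U_{xx}=-\rho. \label{hydro}
\end{equation}
Here $\tau$ is the betatron phase, $\lambda$ the perveance and $v_T$ the thermal speed. The lattice function $g$ has period $2\pi\nu$, where $\nu$ is the tune. We assume that $g$ is positive and $C^\infty$, and that the envelope equation $\E''+\E=\lambda g$ has a positive solution of the same period.

We apply a lens transformation, a classical device for harmonic forces \cite{cs,nied}. With ${\cal T}=\int_0^{2\pi\nu}\E^{-2}d\tau$, put
\[
y=\frac{2\pi x}{\E},\qquad t=\frac{2\pi}{\cal T}\int_0^\tau\frac{d\tau'}{\E^2},
\]
\[
\rho=\frac{1-\eta_y}{\E},\qquad v=\frac{x\E'}{\E}+\frac{w}{{\cal T}\E},\qquad U_x=-\frac{x}{\E}+\frac{\eta}{2\pi}.
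\]
The matched beam is $\eta=w=0$. As in the mode expansions of \cite{tzenov}, we take $\eta$ and $w$ to be $2\pi$-periodic in $y$ with zero mean. Spatial means are denoted by $\langle\cdot\rangle$.

Along a fluid path $dy/dt=w$ and $d^2x/d\tau^2=x\E''/\E+2\pi{\cal T}^{-2}\E^{-3}dw/dt$. The terms linear in $x$ cancel by the envelope equation, and (\ref{hydro}) becomes exactly
\begin{equation}
\eta_t=w-\eta_yw+\langle\eta_yw\rangle,\qquad w_t=K^2\eta_{yy}-q(t)\eta-\tfrac12\left(w^2+K^2\eta_y^2\right)_y, \label{sys}
\end{equation}
where $K=\sqrt2\,v_T{\cal T}$ and $q=({\cal T}/2\pi)^2\lambda g\E^3$. Since $\E$ is proportional to $\lambda$, the positive $2\pi$-periodic function $q$ depends on the lattice only, while $K\propto v_T/\lambda^2$ is the beam parameter. For constant focusing $q=\nu^2$.

The system (\ref{sys}) is canonical, with Hamiltonian
\[
\tfrac12\langle w^2+K^2\eta_y^2+q\eta^2\rangle+H_3,\qquad H_3=-\langle\tfrac12\eta_yw^2+\tfrac16K^2\eta_y^3\rangle .
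\]
The displacements $r_\pm=w\mp K\eta_y$ of the two phase-space boundaries satisfy
\begin{equation}
\partial_tr_\pm+(\pm K+r_\pm)\partial_yr_\pm=\frac{q}{2K}\,\partial_y^{-1}(r_+-r_-). \label{riem}
\end{equation}
This is a symmetric hyperbolic system with a bounded nonlocal term. It is locally well posed in $H^s$, $s>3/2$, and solutions continue as long as $\partial_yr_\pm$ stays bounded \cite{kato}. It therefore suffices to prove a priori estimates for $C^\infty$ solutions.

In the linear approximation the mode $e^{iky}$ obeys Hill's equation
\begin{equation}
\varphi''+\left(z^2+q(t)\right)\varphi=0,\qquad z=K|k|. \label{hill}
\end{equation}
Let $\Delta(z)$ be the trace of its monodromy matrix. Define
\[
{\cal S}=\{K>0:\ |\Delta(Km)|<2\text{ for all }m\ge1\},
\]
\[
{\cal U}=\{K>0:\ |\Delta(Km)|>2\text{ for some }m\ge1\}.
\]
Only countably many $K$ belong to neither set. We show in section 5 that ${\cal S}$ has infinite measure.

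If $|\Delta(z)|<2$, there is a Floquet solution with ${\rm Im}(\bar\varphi\varphi')=1$ and $\varphi(0)>0$. Its exponent is $\omega(z)=(2\pi)^{-1}\int_0^{2\pi}|\varphi|^{-2}dt$. For $K\in{\cal S}$ and $z=K|k|$ write
\[
\omega_k=\omega(z),\qquad \varphi=e^{i\omega_kt}\psi_k(t),\qquad \varphi'=e^{i\omega_kt}\widetilde\psi_k(t),
\]
so that $\psi_k$ and $\widetilde\psi_k$ are periodic. The amplitudes $a_k$, $k\ne0$, are defined by
\[
\eta=\frac1{\sqrt2}\sum_k\psi_ka_ke^{iky}+c.c.,\qquad w=\frac1{\sqrt2}\sum_k\widetilde\psi_ka_ke^{iky}+c.c.
\]
The normalization of $\varphi$ makes this change of variables canonical, and
\[
\dot a_k=i\,\frac{\partial(H_2+H_3)}{\partial\bar a_k},\qquad H_2=\sum_k\omega_k|a_k|^2 .
\]
We set $\|a\|_s^2=\sum_k|k|^{2s+1}|a_k|^2$.

Let $\nabla$ denote the forward difference. A sequence $f_m(t)$ is a \emph{symbol of order $\alpha$} if $|\partial_t^L\nabla^rf_m|\le C_{L,r}m^{\alpha-r}$ for all $L$ and $r$. We shall work under two conditions.

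\medskip\noindent{\bf (A)} The sequences $\omega_m-Km$, $\psi_m$ and $\widetilde\psi_m-iKm\psi_m$ are symbols of orders $-1$, $-1/2$ and $-3/2$ respectively.

\medskip\noindent{\bf (B)} Let $\N$ be the set of all positive integers, or of all but one integer $m_0$ for which $2\omega_{m_0}\in\mathbb Z$. For each $d$ there are $\gamma,B>0$ such that
\[
\Big|\sum_{m\in\N}\xi_m\omega_m+Kl+\frac n2\Big|\ge\gamma M^{-B}
\]
for all integers $\xi_m,l,n$ with $\sum|\xi_m|\le d$ and $(\xi,l)\ne0$. Here $M$ is the largest of $|l|$ and the $m$ with $\xi_m\ne0$.

\medskip
Under (A) the norm $\|a\|_s$ is equivalent to $\|\eta_y\|_{H^s}+\|w\|_{H^s}$, uniformly in $t$. The following proposition is proved in the appendix.

\begin{proposition}\label{nr}
(i) For every smooth positive periodic $q$ and almost every $K\in{\cal S}$, conditions (A) and (B) hold with $\N$ the set of all positive integers.

(ii) Fix integers $m_0,n_0\ge1$. Let $q=\nu^2$ and determine $K$ by $\nu^2+K^2m_0^2=n_0^2/4$. For almost every $\nu\in(0,n_0/2)$, conditions (A) and (B) hold with $\N=\{m\ge1:m\neq m_0\}$.
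\end{proposition}

\section{Normal Form Reduction of the Hydrodynamic Equations}

Assume (A) and (B). For $j=(\sigma,k)$, $\sigma=\pm$, put $u_{+,k}=a_k$ and $u_{-,k}=\bar a_{-k}$, and let $\bar j=(-\sigma,-k)$. A \emph{form} of degree $d\ge2$ is a real expression
\[
F=\sum_{k_1+\dots+k_d=0}f(t;j_1,\dots,j_d)\,u_{j_1}\cdots u_{j_d},
\]
with $f$ symmetric in the \emph{legs} $j_i$, and smooth and $2\pi$-periodic in $t$. Let $\mu_1\ge\mu_2\ge\mu_3$ be the three largest of the $|k_i|$, with $\mu_3=1$ if $d=2$. Since $\mu_1\le d\mu_2$, Young's inequality gives
\begin{equation}
|f|\le C\mu_1^{2s+1}\mu_3^\kappa,\quad s>\kappa\ge0\qquad\Longrightarrow\qquad|F|\le C'\|a\|_s^d. \label{tame}
\end{equation}

The Poisson bracket is $\{F,G\}=i\sum_j\sigma\,\partial_{u_j}F\,\partial_{u_{\bar j}}G$. Each of its coefficients is a finite sum, because the other legs determine the contracted wave number. Let $p_t$ be conjugate to time, so that $\{F,p_t\}=\partial_tF$, and put
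\[
\HH=p_t+H_2+H_3+hV.
\]
The quadratic form $hV$ is zero until section 5. Along solutions $\dot F=\{F,\HH\}$. A form of degree $d$ multiplied by $h^i$ is said to have \emph{weight} $d+2i$.

To write $H_3$ as a form, let $X_j=ik\psi_k$ and $Y_j=\widetilde\psi_k$ for $\sigma=+$, with $\psi_k$ and $\widetilde\psi_k$ conjugated for $\sigma=-$. Then $H_3=\frac16\sum T\,u_{j_1}u_{j_2}u_{j_3}$, where
\begin{equation}
T=-2^{-3/2}\left[(X_{j_1}Y_{j_2}+Y_{j_1}X_{j_2})Y_{j_3}+(Y_{j_1}Y_{j_2}+K^2X_{j_1}X_{j_2})X_{j_3}\right]. \label{T}
\end{equation}
We write $T=\sum_nT_n(j_1,j_2,j_3)e^{int}$.

The operator $\LL=\{\cdot\,,p_t+H_2\}$ multiplies the monomial $e^{int}u_{j_1}\cdots u_{j_d}$ by $iD$, where
\[
D=n+\sum_i\sigma_i\omega_{k_i}=n+\sum_m\xi_m\omega_m,\qquad\xi_m=\sum_{|k_i|=m}\sigma_i .
\]
Call the monomial \emph{resonant} if $D=0$. By (B), after decreasing $\gamma$, every other monomial has $|D|\ge\gamma\mu_1^{-B}$. A resonant monomial has $\xi_m=0$ for all $m\in\N$. It therefore commutes with
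\[
J_m=|a_m|^2+|a_{-m}|^2,\qquad m\in\N .
\]

For a form $\chi$ of weight at least 3, the Lie series $\exp\{\cdot\,,\chi\}$ preserves brackets of formal series. It subtracts $\LL\chi$ from $\HH$ and otherwise changes only terms of higher weight. Fix $P\ge4$ and remove all non-resonant monomials, one weight at a time. This gives a composition $\Psi_0$ of Lie series with
\begin{equation}
\Psi_0\HH=p_t+H_2+Z+(\text{weight}>P),\qquad Z\text{ resonant}. \label{nf}
\end{equation}
All coefficients, with their $t$-derivatives, are bounded by powers of $\mu_1$, since brackets and division by $D$ preserve this property. The series are used only algebraically, and no convergence is needed.

Let $\Psi$ be any composition satisfying (\ref{nf}), and let $F$ be a sum of forms commuting with $p_t+H_2+Z$. Denote by $F^\sharp$ the truncation of $\Psi^{-1}F$ at weight $P$. Then $\{F^\sharp,\HH\}$ has no terms of weight $\le P$, so that
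\begin{equation}
\frac{d}{dt}F^\sharp=\text{the terms of weight}>P\text{ in }\{F^\sharp,H_3+hV\}. \label{sharp}
\end{equation}

We now compute $Z$ when $\N$ contains all modes and $V=0$. A resonant monomial has $n=0$, and its legs split into pairs $|a_k|^2$ or $a_k\bar a_{-k}$. In particular its degree is even. A pair of the second kind carries wave number $2k$, so in degree four such pairs occur only in the product $|a_k|^2|a_{-k}|^2$. Thus the quartic part of $Z$ is
\[
Z_4=\frac12\sum_{k,l}\Gamma_{kl}|a_k|^2|a_l|^2 .
\]
It is the resonant part of $\frac12\{H_3,\LL^{-1}H_3\}$. For $k=-k_1-k_2\ne0$ define
\[
S(j_1,j_2)=\sum_{\sigma=\pm}\sum_{n}\frac{\sigma\,|T_n((\sigma,k),j_1,j_2)|^2}{n+\sigma\omega_k+\sigma_1\omega_{k_1}+\sigma_2\omega_{k_2}},
\]
and put $S=0$ if $k_1+k_2=0$. In a resonant term of the bracket, the two free legs of $\LL^{-1}H_3$ are the conjugates of the two free legs $j_1,j_2$ of $H_3$. Hence
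\[
Z_4=-\frac18\sum_{j_1,j_2}(2-\delta_{j_1j_2})\,S(j_1,j_2)\,|u_{j_1}|^2|u_{j_2}|^2 .
\]
Since $S(\bar j_1,\bar j_2)=S(j_1,j_2)$, we obtain
\begin{equation}
\Gamma_{kl}=-\Big(1-\frac{\delta_{kl}}2\Big)\left[S\big((+,k),(+,l)\big)+S\big((+,k),(-,-l)\big)\right]. \label{Gamma}
\end{equation}
The amplitude equations for an arbitrary lattice are therefore
\begin{equation}
\dot a_k=i\Big(\omega_k+\sum_l\Gamma_{kl}|a_l|^2\Big)a_k. \label{amp}
\end{equation}
They conserve every $|a_k|$, and so are solved explicitly.

For constant $q$ we have $\omega_k^2=q+K^2k^2$, $\psi_k=\omega_k^{-1/2}$ and $\widetilde\psi_k=i\omega_k^{1/2}$. With $\omega=\omega_k$, formula (\ref{Gamma}) gives
\begin{equation}
\Gamma_{kk}=\frac{k^2(16\omega^4-11q\omega^2+q^2)}{6q\,\omega^2},\qquad\Gamma_{k,-k}=-\frac{k^2q^2}{\omega^2(4\omega^2-3q)}. \label{const}
\end{equation}
After rescaling, these are the two nonlinear coefficients in the single-mode equations of \cite{tzenov}.

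\section{Long-Time Validity of the Amplitude Equations}

\begin{theorem}\label{main}
Let $q$ be any smooth positive $2\pi$-periodic function. For almost every $K\in{\cal S}$ and every integer $N\ge3$ there is $s_0$ with the following property. For each $s\ge s_0$ there are $\eps_0,C>0$ such that, if $\|a(0)\|_s\le\eps\le\eps_0$, the solution of (\ref{sys}) exists for $|t|\le\eps^{-N}$ and satisfies there
\begin{equation}
\|a(t)\|_s\le2\eps,\qquad\sum_{m\ge1}m^{2(s-s_0)+1}|J_m(t)-J_m(0)|\le C\eps^3. \label{stab}
\end{equation}
If $a^{\rm app}$ solves (\ref{amp}) with the same initial data, then
\begin{equation}
\|a(t)-a^{\rm app}(t)\|_{s-s_0}\le C\left(\eps^2+\eps^4|t|\right)\qquad\text{for }|t|\le\eps^{-3}. \label{err}
\end{equation}
\end{theorem}

The polynomial bounds of section 3 lose derivatives, so they cannot control $\|a\|_s$. We need finer information on the two largest legs.

Fix $j_3,\dots,j_d$ and put $\mu=\max(1,|k_3|,\dots,|k_d|)$, $l=k_3+\dots+k_d$ and
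\[
f_{\sigma\sigma'}(k)=f\big(t;(\sigma,k),(\sigma',-k-l),j_3,\dots,j_d\big).
\]
We call $f_{\sigma,-\sigma}$ \emph{diagonal} and $f_{\sigma\sigma}$ \emph{off-diagonal}. The latter couples short waves travelling in opposite directions. A form has \emph{orders} $(\alpha,\beta)$, where $\alpha-1\le\beta\le\alpha$, if there are exponents $\kappa_r$ such that
\begin{equation}
|f|\le C\mu_1^\alpha\mu_3^{\kappa_0}, \label{o1}
\end{equation}
and, for each $r\ge0$ and $|k|\ge C_r\mu$,
\begin{equation}
|\nabla^rf_{\sigma,-\sigma}(k)|\le C|k|^{\alpha-r}\mu^{\kappa_r},\qquad|\nabla^rf_{\sigma\sigma}(k)|\le C|k|^{\beta-r}\mu^{\kappa_r}. \label{o2}
\end{equation}
The same bounds are required of each $t$-derivative, with the same $\kappa_r$ and $C_r$. Equivalently, the Fourier coefficients in $t$ obey them with an extra factor $(1+|n|)^{-L}$ for every $L$. Note that (\ref{o2}) implies (\ref{o1}) when $\mu_1/\mu_3$ is large. Conversely, (\ref{o1}) implies (\ref{o2}), with larger exponents, when $|k|$ is bounded by a fixed power of $\mu$.

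Let $\A^\alpha$ be the class of forms of orders $(\alpha,\alpha-1)$. Let $\D^\alpha\subset\A^\alpha$ consist of those whose off-diagonal coefficients vanish for $|k|\ge C\mu$.

We have $H_3\in\A^1$. Indeed, by (A), $X_j$ and $Y_j$ have order $1/2$, while $Y_j-\sigma\,{\rm sgn}(k)KX_j$ has order $-3/2$. If $\sigma_1=\sigma_2$ and $k_1,k_2$ have opposite signs, the leading terms therefore cancel in both round brackets of (\ref{T}). We assume also that $V\in\A^1$.

\begin{lemma}\label{br}
Let $\alpha\ge1$ and $F\in\A^\alpha$.

(a) If $G$ has orders $(-1,-1)$, then $\{F,G\}\in\A^\alpha$.

(b) If $G\in\A^1$, then $\{F,G\}$ has orders $(\alpha,\alpha)$.

(c) If $F\in\D^\alpha$ and $G\in\D^1$, then $\{F,G\}\in\D^\alpha$.

The exponents $\kappa_r$ of the bracket depend on those of $F$ and $G$, but not on $\alpha$.
\end{lemma}

\begin{proof}
Let $G$ have coefficients $g$ and orders $(\alpha',\beta')$, with $\alpha'\le1$. Consider a coefficient of the bracket. If $\mu_1\le C\mu_3$, all legs, including the contracted one, are $O(\mu_3)$, and (\ref{o1}) is immediate. Otherwise there are two large legs, and they can be distributed in three ways.

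If both belong to $F$, then $g$ is independent of $k$ and bounded by a power of $\mu$. The contribution has orders $(\alpha,\alpha-1)$.

If both belong to $G$, then $f$ is independent of $k$ and $|f|\le C\mu^{\alpha+\kappa_0}\le C|k|^{\alpha-1}\mu^{1+\kappa_0}$. The contribution has orders $(\alpha-1+\alpha',\alpha-1+\beta')$.

If one belongs to each factor, fix the distribution of the small legs, and let $l_F$ and $l_G$ be the sums of their wave numbers in $F$ and $G$. Adding the two placements of the large legs gives a constant multiple of
\[
\sum_{\sigma=\pm}\sigma\left[f_{\sigma_1,\sigma}(k)\,g_{-\sigma,\sigma_2}(k+l_F)+g_{\sigma_1,-\sigma}(k)\,f_{\sigma,\sigma_2}(k+l_G)\right].
\]
For $\sigma_2=\sigma_1$, each product has one off-diagonal factor, and the order is at most $\max(\alpha+\beta',\alpha-1+\alpha')$. For $\sigma_2=-\sigma_1$, the products of two off-diagonal factors have order $\alpha-1+\beta'$. The products of two diagonal factors combine into
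\[
\sigma_1\left[f(k+l_G)\,g(k)-f(k)\,g(k+l_F)\right].
\]
A shift by $l_F$ or $l_G$ is a sum of $O(\mu)$ differences, so this has order $\alpha+\alpha'-1$. Differences in $k$ and derivatives in $t$ are estimated by the Leibniz rule.

Substituting $(\alpha',\beta')=(-1,-1)$ and $(1,0)$ proves (a) and (b). In case (c), every off-diagonal contribution contains a vanishing factor. No power of $\mu$ used above involves $\alpha$.
\end{proof}

\begin{lemma}\label{hom}
(a) Every $F\in\A^1$ equals $F'+\LL\chi$, with $F'\in\D^1$ and $\chi$ of orders $(-1,-1)$.

(b) Every $F\in\D^1$ equals $Z+\LL\chi$, with $Z$ resonant and $Z,\chi\in\D^1$.
\end{lemma}

\begin{proof}
(a) Let $F-F'$ collect the monomials with $\mu_1\ge C\mu_3$ whose two largest legs have the same $\sigma$. For large $C$ these have $\xi_{\mu_1}\ne0$ and $\mu_1\in\N$, so they are non-resonant. Divide each by $iD$, where
\[
D=n+\sigma(\omega_k+\omega_{k+l})+O(\mu).
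\]
If $|n|\le K|k|$, then $|D|\ge K|k|/2$ and $\nabla^rD=O(|k|^{1-r})$ for $r\ge1$. Thus $1/D$ has order $-1$. If $|n|>K|k|$, we use $|D|\ge\gamma\mu_1^{-B}$, and the rapid decay in $n$ supplies any negative power of $|k|$.

(b) Divide each non-resonant monomial by $iD$. Where $\mu_1\le C\mu_3^{B+1}$, the bound $|D|\ge\gamma\mu_1^{-B}$ is enough. Elsewhere only diagonal coefficients occur, and (A) gives
\[
D=D_\infty+O(\mu k^{-2}),\qquad D_\infty=n-\sigma\,{\rm sgn}(k)Kl+\sum_{i\ge3}\sigma_i\omega_{k_i}.
\]
Moreover $\nabla^rD=O(\mu|k|^{-2-r})$ for $r\ge1$.

Suppose that $l=0$ and that the small legs have $\xi_m=0$ for all $m\in\N$. Then $D=D_\infty\in\frac12\mathbb Z$ is independent of $k$. In every other case (B) gives $|D_\infty|\ge c\mu^{-B}$, and so $|D|\ge|D_\infty|/2$ for $|k|\ge C\mu^{B+1}$. In this region, therefore, either the monomial is resonant for all $k$, or $1/D$ has order zero with bounds polynomial in $\mu$ and uniform in $n$.
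\end{proof}

\begin{proposition}\label{energy}
Assume (A), (B) and $V\in\A^1$, and let $P\ge4$. For all sufficiently large $s$ there is a sum of forms $E_s$ such that, whenever $\|a\|_s\le\eps\le1$ and $0\le h\le\eps^2$,
\[
\Big|E_s-\sum_{m\in\N}m^{2s+1}J_m\Big|\le C\eps^3,\qquad|\dot E_s|\le C\eps^{P+1}.
\]
\end{proposition}

\begin{proof}
We normalize $\HH$ in two passes, ignoring weights above $P$. In the first pass we apply Lemma \ref{hom}(a) at the weights $3,\dots,P$ in turn. By Lemma \ref{br}(a), all terms of weight at least 3 remain in $\A^1$, and at the end they lie in $\D^1$. Call this transformation $\Psi_1$. In the second pass we apply Lemma \ref{hom}(b) in the same way, staying in $\D^1$ by Lemma \ref{br}(c). Call this $\Psi_2$. Then $\Psi_2\Psi_1$ satisfies (\ref{nf}).

The form $F=\sum_{m\in\N}m^{2s+1}J_m$ lies in $\D^{2s+1}$, with all $\kappa_r=0$, and commutes with the normal form. By Lemma \ref{br}(c) the terms of $\Psi_2^{-1}F$ lie in $\D^{2s+1}$. By Lemma \ref{br}(a) those of $\Psi_1^{-1}\Psi_2^{-1}F$ lie in $\A^{2s+1}$.

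Take $E_s=F^\sharp$. By Lemma \ref{br}(b), the right side of (\ref{sharp}) has orders $(2s+1,2s+1)$. All the exponents $\kappa_0$ are independent of $s$, so (\ref{tame}) gives both estimates once $s$ exceeds them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $K$ as in Proposition \ref{nr}(i), and $P=N+2$. As long as $\|a\|_s\le2\eps$ and $|t|\le\eps^{-N}$, Proposition \ref{energy} gives $\|a(t)\|_s^2\le\eps^2+C\eps^3$. For small $\eps$, continuation proves existence and the first bound in (\ref{stab}).

Next apply (\ref{sharp}), with $\Psi_0$, to $F=\sum_m\pm m^{2(s-s_0)+1}J_m$. The coefficients which arise are $O(\mu_1^{2(s-s_0)+1+\kappa})$, uniformly in the signs, with $\kappa$ independent of $s$. If $2s_0\ge\kappa$, then (\ref{tame}) gives $|F(t)-F(0)|\le C\eps^3$. Choosing the signs at the given time $t$ proves the second bound.

Finally, let $b_k$ be the truncation of $\Psi_0^{-1}a_k$ at degree four. Since $Z$ has no cubic or quintic part,
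\[
\dot b_k=i(\omega_k+\Omega_k)b_k+R_k,\qquad\Omega_k=\sum_l\Gamma_{kl}|b_l|^2,
\]
where $R$ is a polynomial in $a,\bar a$ with terms of degree at least five. Its coefficients conserve wave number and are polynomially bounded, and $|\Gamma_{kl}|\le C|kl|^\kappa$. Thus, with a loss $s_1$ independent of $s$,
\[
\|b-a\|_{s-s_1}\le C\eps^2,\qquad\|R\|_{s-s_1}\le C\eps^5 .
\]
As $\Omega_k$ is real, the sequence $|b_k|$ changes by at most $C\eps^5|t|$ in this norm. For $|t|\le\eps^{-3}$ it follows that
\[
\Big|\Omega_k(t)-\sum_l\Gamma_{kl}|a_l(0)|^2\Big|\le C|k|^\kappa\eps^3 .
\]
Duhamel's formula now gives (\ref{err}), provided $s_0$ is large enough.
\end{proof}

\section{The Parametric Resonance}

We first consider a beam with a mode inside a stop band. The proof of the next theorem is the standard invariant cone argument (cf.\ \cite{henry}).

\begin{theorem}\label{unst}
Let $K\in{\cal U}$. There are $\delta,C>0$ and a pair of trigonometric polynomials $r^0$ such that, for all small $\eps$, the solution of (\ref{riem}) with data $\eps r^0$ reaches $\|\partial_yr\|_{L^\infty}=\delta$ at some time $t\le C\log(1/\eps)$.
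\end{theorem}

\begin{proof}
Let ${\sf M}$ be the period map of the linearization of (\ref{riem}) on zero-mean $L^2$ functions. Its block at wave number $k$ has norm at most $e^{C/|k|}$. Hence its spectral radius $\Lambda>1$ is attained on finitely many blocks, which are diagonalizable. We obtain an invariant splitting $r=r^{(1)}+r^{(2)}$, with $r^{(1)}$ in a finite-dimensional space of trigonometric polynomials. In an equivalent norm,
\[
\|{\sf M}r^{(1)}\|=\Lambda\|r^{(1)}\|,\qquad\|{\sf M}r^{(2)}\|\le\Lambda'\|r^{(2)}\|,\qquad\Lambda'<\Lambda .
\]

While $\|\partial_yr\|_{L^\infty}\le\delta$, the solution continues, and its nonlinear term is $O(\delta\|r\|)$ in $L^2$. Thus at multiples of the period, $r(t+2\pi)={\sf M}r(t)+O(\delta\|r(t)\|)$. For small $\delta$ the cone $\|r^{(2)}\|\le\|r^{(1)}\|$ is invariant, and in it $\|r^{(1)}\|$ grows by a factor at least $(1+\Lambda)/2$ per period. Take $r^0\ne0$ in the first subspace. Since $\|r\|\le C\|\partial_yr\|_{L^\infty}$, the growth can continue for at most $C\log(1/\eps)$ periods.
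\end{proof}

Both alternatives occur. By (\ref{disc}) below, the set ${\cal G}=\{z>0:|\Delta(z)|>2\}$ meets $[z_0,\infty)$ in measure $O(z_0^{-L})$ for every $L$. Since ${\cal U}=\bigcup_mm^{-1}{\cal G}$, the measure of ${\cal U}\cap[K_0,\infty)$ is $O(K_0^{-L})$. On the other hand, if ${\cal G}$ contains an interval, then ${\cal U}$ contains all $K$ smaller than its length. If infinitely many gaps are open, ${\cal U}$ is open and dense. In general, then, no interval of values of $K$ satisfies the conclusion of Theorem \ref{main}.

We now turn to the resonant regime of \cite{tzenov}, in which the modulation is weak:
\[
q=\nu^2+hq_1(t),\qquad q_1=\sum_n\hat q_ne^{int},\qquad\omega_{m_0}=\sqrt{\nu^2+K^2m_0^2}=\frac{n_0}2 .
\]
The real function $q_1$ may range over a bounded subset of $C^\infty$, and its mean $\hat q_0$ allows for detuning. We define $a_k$, $\omega_k$ and $\Gamma_{kl}$ using the constant $\nu^2$. The modulation then contributes $hV$, where
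\[
V=\frac{q_1(t)}4\sum_k\frac1{\omega_k}\left(2|a_k|^2+a_ka_{-k}+\bar a_k\bar a_{-k}\right)\in\A^1 .
\]

Assume (B) with $m_0$ excluded. Since $H_3$ is now autonomous, the terms generated by it alone are resonant only if all $\xi_m$ vanish. So $Z$ has no terms of weight three, and its part of weight four is $Z_4+hZ_2$, with $Z_4$ as before and
\[
Z_2=\frac{\hat q_0}2\sum_k\frac{|a_k|^2}{\omega_k}+\frac1{n_0}\left(\hat q_{n_0}e^{in_0t}\bar a_{m_0}\bar a_{-m_0}+c.c.\right).
\]
The resonant amplitude equations are
\begin{equation}
\dot a_k=i\Big(\omega_k+\frac{h\hat q_0}{2\omega_k}+\sum_l\Gamma_{kl}|a_l|^2\Big)a_k+i\delta_{|k|,m_0}\frac{h\hat q_{n_0}}{n_0}e^{in_0t}\,\bar a_{-k}. \label{ramp}
\end{equation}
For $\hat q_0=0$ the linear growth rate of the resonant pair is $h|\hat q_{n_0}|/n_0$. The nonlinearity stops this growth.

\begin{theorem}\label{sat}
Fix $m_0,n_0\ge1$. For all $\nu\in(0,n_0/2)$ outside a null set independent of $q_1$, and every integer $N\ge3$, there is $s_0$ with the following property. For each $s\ge s_0$ there are $\eps_0,C>0$ such that, if $\|a(0)\|_s\le\eps\le\eps_0$ and $0\le h\le\eps^2$, the solution of (\ref{sys}) exists for $|t|\le\eps^{-N}$ and satisfies there
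\[
\|a(t)\|_s\le C\eps .
\]
If $a^{\rm app}$ solves (\ref{ramp}) with the same data, then for each fixed $t_0$ and small $\eps$,
\[
\|a(t)-a^{\rm app}(t)\|_{s-s_0}\le C(t_0)\,\eps^2\qquad\text{for }|t|\le t_0\eps^{-2}.
\]
\end{theorem}

\begin{proof}
Take $\nu$ as in Proposition \ref{nr}(ii), and $P=N+4$. Suppose that $\|a\|_s\le R\eps$ on a time interval about zero of length at most $2\eps^{-N}$. Below, $C$ is independent of $R$, and $\eps$ is small depending on $R$. Proposition \ref{energy} gives
\[
\sum_{m\ne m_0}m^{2s+1}J_m\le2\eps^2 .
\]
The momentum $\sum k|a_k|^2$ is exactly conserved, so $\big||a_{m_0}|^2-|a_{-m_0}|^2\big|\le C\eps^2$.

The normal form $Z$ commutes with $p_t+H_2+Z$. We may therefore apply (\ref{sharp}), with $\Psi_0$, to $F=Z$. For large $s$ the polynomial bounds and (\ref{tame}) show that $Z_4+hZ_2$ changes by $O_R(\eps^5)$, and hence is at most $C\eps^4$. The two preceding estimates give the lower bound
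\[
Z_4+hZ_2\ge\tfrac14\left(\Gamma_{m_0m_0}+\Gamma_{m_0,-m_0}\right)J_{m_0}^2-C\eps^2J_{m_0}-C\eps^4 .
\]
Since $\omega_{m_0}^2>\nu^2$, formula (\ref{const}) shows that
\[
\Gamma_{m_0m_0}>\frac{m_0^2\nu^2}{\omega_{m_0}^2}>-\Gamma_{m_0,-m_0}.
\]
The coefficient of $J_{m_0}^2$ is thus positive, and $J_{m_0}\le C\eps^2$. So $\|a\|_s\le C\eps$, and taking $R=2C$ closes the continuation argument.

For the approximation, let $b_k$ be the truncation of $\Psi_0^{-1}a_k$ at weight three. In norms with a fixed loss of derivatives, $b-a=O(\eps^2)$, and $b$ solves (\ref{ramp}) with residual $O(\eps^4)$. Also $a^{\rm app}=O(\eps)$ for $|t|\le t_0\eps^{-2}$, by Gronwall's inequality.

For $|k|\ne m_0$, equation (\ref{ramp}) conserves $|a_k|$. The moduli of these components of $b$ and $a^{\rm app}$ therefore differ by $O(\eps^2)$ in norm. They enter the equations of the resonant pair only through their moduli. After removing the rotation $e^{in_0t/2}$, the two systems for the pair differ by $O(\eps^4)$ and have Lipschitz constant $O(\eps^2)$. By Gronwall's inequality their solutions differ by $O(\eps^2)$. All frequency shifts then agree to $O(|k|^\kappa\eps^3)$, and Duhamel's formula gives the estimate for the remaining modes.
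\end{proof}

Equation (\ref{ramp}) has no counterpart of the potential proportional to $x^2$ in the Gross-Pitaevskii equations of \cite{tzenov}. Terms growing with $x$ appear when the phase $ky=2\pi kx/\E(\tau)$ is expanded about a constant envelope. They describe the breathing of the matched beam, which the lens transformation takes into account exactly. The system (\ref{sys}) is invariant under translations in $y$ and contains no trap.

\section{Concluding Remarks}

For every smooth lattice with a positive matched envelope, and almost every beam parameter, the linear stop bands decide the nonlinear behaviour of small density waves on all time scales $\eps^{-N}$. Outside the stop bands the energy of each pair of modes $\pm m$ is almost conserved, and the amplitude equations (\ref{amp}) hold well beyond their natural time $\eps^{-2}$. Inside a stop band the matched beam is unstable. For a weak resonant modulation of strength $h$ and almost every tune, perturbations of size at most $\sqrt h$ stay of size $O(\sqrt h)$ for times longer than any power of $1/h$.

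The results concern periodic perturbations whose period is fixed as $\eps\to0$. They do not treat a free beam edge, lattices with discontinuous focusing strength, or envelope solitons of width $1/\eps$. The last restriction is natural for strong modulation: if a gap in $z>0$ is open, every sufficiently long period admits an unstable mode. The constants $s_0$ and $\eps_0$ are not explicit, and saturation is proved only for weak modulation.

\appendix
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}
\section*{Appendix}

We prove Proposition \ref{nr}. The notation $O(z^{-\infty})$ means $O(z^{-L})$ for every $L$.

\subsection*{High modes}

The function $\varphi_W=W^{-1/2}\exp(i\int_0^tW)$ solves (\ref{hill}) if
\[
W^2=z^2+q+W^{1/2}(W^{-1/2})''.
\]
This equation has a formal solution $z+\sum_{j\ge1}W_j(t)z^{1-2j}$ with real periodic coefficients and $W_1=q/2$. By Borel's lemma there is a real function $W(t,z)$, smooth and periodic in $t$, which has this expansion with all derivatives. Its time average satisfies
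\begin{equation}
\omega_\infty(z)\sim z+\sum_{j\ge1}c_jz^{1-2j},\qquad c_1>0. \label{exp}
\end{equation}
By variation of constants, the monodromy matrix in the basis given by $\varphi_W,\bar\varphi_W$ is ${\rm diag}(e^{\pm2\pi i\omega_\infty})+O(z^{-\infty})$, with all $z$-derivatives. In particular
\begin{equation}
\Delta(z)=2\cos2\pi\omega_\infty(z)+O(z^{-\infty}). \label{disc}
\end{equation}

Let $K$ vary in a compact interval of $(0,\infty)$, and for large $m$ consider the condition
\begin{equation}
{\rm dist}\left(2\omega_\infty(Km),\mathbb Z\right)\ge m^{-2}. \label{good}
\end{equation}
Since $\omega_\infty'\to1$, it holds on a union of $O(m)$ intervals whose complement has measure $O(m^{-2})$. Call $K\in{\cal S}$ \emph{good} if (\ref{good}) holds for all large $m$. By the Borel-Cantelli lemma, almost every $K\in{\cal S}$ is good.

Under (\ref{good}), the two diagonal entries above are separated by at least $cz^{-2}$, where $z=Km$. The eigenvalues and eigenvectors are therefore perturbed only by $O(z^{-\infty})$. Hence $\omega-\omega_\infty=O(z^{-\infty})$ with all $z$-derivatives, and $\varphi-\varphi_W=O(z^{-\infty})$ on $[0,2\pi]$ with all $t$-derivatives. Since $\varphi_W'/\varphi_W=iz+O(z^{-1})$, with a full symbol expansion, (A) holds for every good $K$.

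\subsection*{Two properties of the Floquet exponent}

We use the following classical facts \cite{jm,march}. The function $\omega(z)$ continues analytically from the stable bands into the open first quadrant, and maps that quadrant into itself. It is continuous up to the boundary, including $z=0$, and has the expansion (\ref{exp}) along the ray $\arg z=\pi/4$. Let $-y_0^2$ be the bottom of the spectrum of $-d^2/dt^2-q$; here $y_0>0$ because $q>0$. Then the rotation number ${\rm Re}\,\omega(iy)$ vanishes for $y\ge y_0$ and is positive for $0\le y<y_0$.

\begin{lemma}\label{aff}
(a) Let $\xi\ne0$ be real and finitely supported. Then $\sum\xi_m\omega(Km)$ is not an affine function of $K$ on any interval on which these modes are stable.

(b) Infinitely many $c_j$ are nonzero.
\end{lemma}

\begin{proof}
(a) Otherwise, continuation to $K=iy$ shows that $\sum\xi_m{\rm Re}\,\omega(iym)$ is constant for $y>0$. The constant is zero, as one sees for large $y$. Let $m_1$ be the smallest element of the support. For $y$ slightly below $y_0/m_1$ exactly one term is nonzero, which is a contradiction.

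(b) As a function of $\zeta=z^2$, the product $z\omega(z)$ maps the upper half-plane into itself. Along the imaginary axis it has the expansion $\zeta+c_1+c_2\zeta^{-1}+c_3\zeta^{-2}+\dots$. By the Nevanlinna representation and the Hamburger-Nevanlinna theorem \cite{akh}, there is a positive measure $\varsigma$ on $\mathbb R$ with
\[
z\omega=\zeta+c_1+\int\frac{d\varsigma(x)}{x-\zeta},\qquad-c_{j+2}=\int x^j\,d\varsigma(x)\quad(j\ge0).
\]
If some $c_{2i}$ vanished, $\varsigma$ would be supported in $\{0\}$. Then $\omega=z+c_1/z+c_2/z^3$, which is unbounded at $z=0$ because $c_1>0$. So all the $c_{2i}$ are nonzero.
\end{proof}

\subsection*{Transversality}

Put $\varrho(z)=z^2\omega''(z)$ and $R_i(\xi)=\sum_m\xi_m\big((z\partial_z)^i\varrho\big)(Km)$.

\begin{lemma}\label{trans}
For every good $K$ and every $d$ there are $r,b,c>0$ such that
\[
\max_{0\le i\le r}|R_i(\xi)|\ge c\,(\max{\rm supp}\,\xi)^{-b}
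\]
for all integer vectors $\xi$ with $0<\sum|\xi_m|\le d$.
\end{lemma}

\begin{proof}
If not, there is a sequence of vectors $\xi$, with supports $m_1<\dots<m_e$, along which $R_i(\xi)=o(m_e^{-L})$ for all $i$ and $L$. Pass to a subsequence on which $e$ and the values $\xi_{m_1},\dots,\xi_{m_e}$ are constant, and each site is either constant or tends to infinity.

Suppose that $m_1$ is constant. By (\ref{exp}), the sites tending to infinity contribute $o(1)$ to each $R_i$. So the restriction $\xi'\neq0$ of $\xi$ to the constant sites has $R_i(\xi')=0$ for all $i$. By analyticity, $\sum\xi'_m\omega(K'm)$ is affine for $K'$ near $K$. This contradicts Lemma \ref{aff}(a).

Suppose that $m_1\to\infty$. For every $J$, termwise differentiation of (\ref{exp}) gives
\[
R_i(\xi)=\sum_{j=1}^J(1-2j)^i\,2j(2j-1)c_jK^{1-2j}\sum_m\xi_mm^{1-2j}+O(m_1^{-1-2J}).
\]
Invert the fixed Vandermonde matrix $((1-2j)^i)$, $0\le i<J$. Since $J$ is arbitrary, we find
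\begin{equation}
\sum_m\xi_mm^{1-2j}=O(m_1^{-\infty})\qquad\text{whenever }c_j\ne0. \label{mom}
\end{equation}

On a further subsequence, each ratio $\log m_i/\log m_1$ converges in $[1,\infty]$. Deleting the sites with infinite limit preserves (\ref{mom}). The remaining sum is a rational number whose denominator is at most a fixed power of $m_1$. It therefore vanishes eventually. By Lemma \ref{aff}(b), this happens simultaneously for $e$ different values of $j$. But generalized Vandermonde determinants with distinct positive nodes are nonzero. Hence $\xi_{m_1}=0$, a contradiction.
\end{proof}

\subsection*{The measure estimate}

We first record an elementary bound. Let $G$ be smooth on a union of $O(M)$ intervals inside a fixed compact interval, with derivatives of orders $1,\dots,r+1$ bounded by $CM$. Let $\Sigma$ be a subset on which $\max_{1\le i\le r}|G^{(i)}|\ge cM^{-b}$. Then for $0<\delta\le1$,
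\begin{equation}
\left|\{K\in\Sigma:|G(K)|<\delta\}\right|\le C'M^{2b+1}\delta^{1/r}. \label{sub}
\end{equation}
To see this, cut the domain into $O(M^{b+1})$ intervals of length at most $c'M^{-b-1}$. On each one which meets $\Sigma$, a fixed derivative $G^{(i)}$ has modulus at least $cM^{-b}/2$. The sublevel set in that interval then has measure $O((\delta M^b)^{1/i})$.

Now fix $d$. The good $K$ are covered by countably many sets $\Sigma$ of the following kind. The set $\Sigma$ lies in a compact interval on which the modes $m<m_*$ are stable, where $m_*$ is large enough for the high-mode estimates to apply. On $\Sigma$, condition (\ref{good}) holds for $m\ge m_*$, and Lemma \ref{trans} holds with fixed constants.

Take $G(K)=\sum\xi_m\omega(Km)+Kl+n/2$. Its domain is the part of the interval on which (\ref{good}) holds for all $m\ge m_*$ in the support of $\xi$. This domain consists of $O(M)$ intervals, and the derivatives of $G$ there are $O(M)$. If $\xi=0$, then $|G'|=|l|\ge1$. If $\xi\ne0$, then $K^2G''=\sum\xi_m\varrho(Km)$, and Lemma \ref{trans} supplies the lower bound on the derivatives. So (\ref{sub}) applies.

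Only $|n|\le CM$ needs consideration, and the number of such triples $(\xi,l,n)$ of size $M$ is polynomial in $M$. With $\delta=M^{-B}$ and $B$ large, the bounds (\ref{sub}) are summable. Almost every $K\in\Sigma$ therefore violates $|G|\ge M^{-B}$ for only finitely many triples. Letting $\delta\to0$ in (\ref{sub}) shows that each $G$ vanishes only on a null subset of $\Sigma$. This gives (B) for a suitable $\gamma>0$, and proves part (i).

For part (ii), condition (A) is explicit, and we use a Vandermonde argument as in \cite{bg}. Take $\theta=1-4\nu^2/n_0^2$ as the parameter, in a compact subinterval of $(0,1)$. With $e_m=m^2/m_0^2-1$,
\[
\omega_m=\frac{n_0}2\sqrt{1+\theta e_m},\qquad K=\frac{n_0}{2m_0}\sqrt\theta .
\]
Put $x_m=e_m/(1+\theta e_m)$ and $x_\infty=1/\theta$. For $G=\sum_{m\ne m_0}\xi_m\omega_m+Kl+n/2$ and $r\ge1$,
\[
\partial_\theta^rG=\tfrac12\left(\tfrac12-1\right)\cdots\left(\tfrac12-r+1\right)\Big[\sum_{m\ne m_0}\xi_m\omega_mx_m^r+lKx_\infty^r\Big].
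\]
The nodes $x_m$ ($m\ne m_0$, $m\le M$) and $x_\infty$ are bounded, bounded away from zero, and separated by at least $cM^{-4}$. Inverting the Vandermonde matrix gives
\[
\max_{1\le r\le d+1}|\partial_\theta^rG|\ge cM^{-b}\qquad\text{whenever }(\xi,l)\ne0 .
\]
Estimate (\ref{sub}) and the same summation complete the proof.

\begin{thebibliography}{99}

\bibitem{dqts} R.C. Davidson, H. Qin, S.I. Tzenov and E.A. Startsev, {\it Phys. Rev. ST Accel. Beams} {\bf 5}, 084402 (2002).

\bibitem{tzenov} S.I. Tzenov, ``{\it Soliton Gas in Space-Charge Dominated Beams}'', arXiv:nlin/0309062 (2003).

\bibitem{td} S.I. Tzenov and R.C. Davidson, ``{\it Solitary Waves in an Intense Beam Propagating Through a Smooth Focusing Field}'', arXiv:physics/0205064 (2002).

\bibitem{oy} H. Okamoto and K. Yokoya, {\it Nucl. Instrum. Methods A} {\bf 482}, 51 (2002).

\bibitem{ghz} Y. Guo, L. Han and J. Zhang, {\it Arch. Ration. Mech. Anal.} {\bf 223}, 1057 (2017).

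\bibitem{fr} L. Franzoi and E. Roulley, ``{\it Quasi-Periodic Traveling Electron Layers}'', arXiv:2605.25885 (2026).

\bibitem{dull} W.-P. D\"ull, {\it Commun. Math. Phys.} {\bf 355}, 1189 (2017).

\bibitem{fg} R. Feola and F. Giuliani, ``{\it Long Time NLS Approximation for the Quasilinear Klein-Gordon Equation on Large Domains under Periodic Boundary Conditions}'', arXiv:2206.11836 (2022).

\bibitem{llp} H. Liu, Y. Lu and X. Pu, ``{\it The Bidirectional NLS Approximation for the One-Dimensional Euler-Poisson System}'', arXiv:2509.07371 (2025).

\bibitem{delort} J.-M. Delort, ``{\it A Quasi-Linear Birkhoff Normal Forms Method. Application to the Quasi-Linear Klein-Gordon Equation on $\mathbb S^1$}'', {\it Ast\'erisque} {\bf 341} (2012).

\bibitem{bg} D. Bambusi and B. Gr\'ebert, {\it Duke Math. J.} {\bf 135}, 507 (2006).

\bibitem{bmm} M. Berti, A. Maspero and F. Murgante, ``{\it Hamiltonian Birkhoff Normal Form for Gravity-Capillary Water Waves with Constant Vorticity: Almost Global Existence}'', arXiv:2212.12255.

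\bibitem{bfpt} M. Berti, R. Feola, M. Procesi and S. Terracina, ``{\it Reducibility of Klein-Gordon Equations with Maximal Order Perturbations}'', arXiv:2402.11377 (2024).

\bibitem{fm} L. Franzoi and A. Maspero, ``{\it Reducibility for a Fast Driven Linear Klein-Gordon Equation}'', arXiv:1806.01704 (2018).

\bibitem{pt} V. Petkov and N. Tzvetkov, ``{\it On the Nonlinear Wave Equation with Time Periodic Potential}'', arXiv:1803.06250 (2018).

\bibitem{cs} E.D. Courant and H.S. Snyder, {\it Ann. Phys. (N.Y.)} {\bf 3}, 1 (1958).

\bibitem{nied} U. Niederer, {\it Helv. Phys. Acta} {\bf 46}, 191 (1973).

\bibitem{kato} T. Kato, {\it Arch. Ration. Mech. Anal.} {\bf 58}, 181 (1975).

\bibitem{henry} D. Henry, ``{\it Geometric Theory of Semilinear Parabolic Equations}'' (Springer, Berlin, 1981).

\bibitem{jm} R. Johnson and J. Moser, {\it Commun. Math. Phys.} {\bf 84}, 403 (1982).

\bibitem{march} V.A. Marchenko, ``{\it Sturm-Liouville Operators and Applications}'' (Birkh\"auser, Basel, 1986).

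\bibitem{akh} N.I. Akhiezer, ``{\it The Classical Moment Problem}'' (Oliver and Boyd, Edinburgh, 1965), chapter 3.

\end{thebibliography}
\end{document}
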